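\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\Sp{\mathrm{Sp}}
\def\ch{\mathrm{ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title[On Bertini theorems for non-simple ppavs]{On Bertini theorems for non-simple abelian varieties and special subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Bertini's irreducibility theorem holds for the loci of non-simple principally polarized abelian varieties, although these loci do not move. In any family that dominates $\cA_n$, and for all but finitely many types of abelian subvariety, the dominant components of the non-simple locus are classified by the monodromy orbits of numerical classes. This is a case of a theorem on ramified coverings of arbitrary Shimura varieties, which is an analogue of the toric Bertini theorem. We also prove that a normal subvariety of small codimension in a Siegel modular variety cuts all but finitely many non-simple loci irreducibly, provided that both factors have large enough dimension.
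\end{abstract}

\maketitle

\section{Introduction}

Non-simple abelian varieties have been studied in families since the work of Humbert. In a family of complex principally polarized abelian varieties (ppavs) they form a countable union of subvarieties of the base, and the first thing one wants to know is what its irreducible components are. For the family of Jacobians and subvarieties of dimension one, this is the irreducibility problem for Hurwitz spaces of coverings of elliptic curves, which Gabai and Kazez \cite{GK} solved using the topology of surfaces. For most families no such model is at hand.

Our starting point is the answer for the moduli space $\cA_n$ itself. For $1\le u\le n/2$ and a type $D=(d_1,\ldots,d_u)$, let $\cA^D_{u,n-u}\subseteq\cA_n$ be the locus of ppavs with an abelian subvariety of dimension $u$ and type $D$. Auffarth \cite{Auff} attaches to such a subvariety a numerical class $\eta\in\bigwedge^2\Z^{2n}$ that determines it. Building on Debarre \cite{Deb}, he obtains the following (see also \cite{Bor}):

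\begin{theorem}[Debarre, Auffarth]\label{known}
The locus $\cA^D_{u,n-u}$ is irreducible, and the numerical classes of type $D$ form one orbit of $\Sp(2n,\Z)$.
\end{theorem}

Now let $W$ be an irreducible variety and let $f:W\to\cA_n$ be dominant. The monodromy orbit of $\eta$ is an obvious invariant of a component of $f^{-1}(\cA^D_{u,n-u})$. If $\cA^D_{u,n-u}$ were a general linear section, Bertini's theorem would rule out any further splitting. But these loci are rigid, and there are only countably many of them. The same difficulty arises for subgroups of a torus, where it was overcome in \cite{Zan} and \cite{FMZ}:

\begin{theorem}[Zannier, Fuchs--Mantova--Zannier]\label{toric}
Let $f:W\to\mathbb{G}_m^n$ be finite and surjective, and assume that the pullback of $W$ by every isogeny is irreducible. There is a finite union of proper algebraic subgroups such that, for every subtorus $T$ not contained in it, every coset of $T$ has irreducible preimage in $W$.
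\end{theorem}

We prove a theorem of this kind for Shimura varieties. In the case of $\cA_n$, let $\Gamma_W\subseteq\Sp(2n,\Z)/\{\pm1\}$ be the monodromy group of $f$.

\begin{theorem}\label{A}
Let $f:W\to\cA_n$ be a dominant morphism from an irreducible variety. For all but finitely many pairs $(u,D)$ there is a bijection between
\begin{enumerate}
\item irreducible components of $f^{-1}(\cA^D_{u,n-u})$ that dominate $\cA^D_{u,n-u}$;
\item $\Gamma_W$-orbits of numerical classes of type $D$, where for $u=n/2$ the classes of complementary subvarieties are identified.
\end{enumerate}
In particular, if the monodromy group is as large as possible, there is exactly one such component.
\end{theorem}

For the general statement, let $S=\Gamma\backslash\cD$ be a connected Shimura variety. Following Ullmo \cite{Ull}, a special subvariety is \emph{non-factor} if it is not the image of $S_1\times\{x\}$ under a finite morphism of Shimura varieties $S_1\times S_2\to S$ with $\dim S_2>0$. Examples are the loci above, Hilbert modular varieties in $\cA_n$, and Noether--Lefschetz divisors in moduli spaces of polarized K3 surfaces. If $Z$ is the image of the subdomain $\cE\subseteq\cD$, we write $\Gamma_{\cE}$ for the stabilizer of $\cE$ in $\Gamma$.

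\begin{theorem}\label{B}
Let $f:W\to S$ be a dominant morphism from an irreducible variety, with monodromy group $\Gamma_W\subseteq\Gamma$. There is a finite union of proper special subvarieties of $S$ such that, for every non-factor special subvariety $Z$ not contained in it, the components of $f^{-1}(Z)$ that dominate $Z$ are in bijection with $\Gamma_{\cE}\backslash\Gamma/\Gamma_W$.
\end{theorem}

Nothing is assumed on the degree, the singularities or the branch locus of $f$. Among the consequences are an irreducibility theorem for the loci of non-simple Prym varieties of dimension at most five, and a characterization of Siegel modular functions among all algebraic functions on $\cA_n$.

Bertini's theorem also applies to subvarieties. In this direction we prove:

\begin{theorem}\label{C}
Let $V\subseteq\cA_n$ be a closed subvariety of codimension $c\ge1$ whose preimage in the Siegel space $\HH_n$ is normal, or just locally irreducible. If $4c+2\le u\le n/2$, then $V\cap\cA^D_{u,n-u}$ is non-empty and irreducible for all but finitely many $D$.
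\end{theorem}

Theorems~\ref{A} and~\ref{B} are proved in Section 2. Although $Z$ does not move algebraically, the subdomain $\cE$ can be moved by the real Lie group of $\cD$. We use Ratner's theorem to prove a Bertini theorem for the general, transcendental, translate, and return to special subvarieties through the equidistribution theorems of Clozel and Ullmo \cite{CU}, \cite{Ull}. The idea of bringing Ratner's theorem to bear on geometric questions about periods appears in work of Kapovich \cite{Kap} and of Calsamiglia, Deroin and Francaviglia \cite{CDF} on the moduli space of curves.

Theorem~\ref{C} is proved in Section 3. It combines Borel's stability theorem with a rigidity argument, in the spirit of the finiteness theorems for atypical intersections in \cite{BKU} and \cite{BU}.

Our results give no effective bound for the exceptions. Unlike Theorem~\ref{toric}, Theorem~\ref{B} does not treat all the ``cosets'' $S_1\times\{x\}$. The case of an arbitrary subvariety of $\cA_n$ is also left open.

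\section{Special subvarieties and ramified coverings}

All varieties are complex. Let $\cD$ be a bounded symmetric domain and let $G$ be the identity component of its automorphism group, a semisimple group without center or compact factors. Fix $o\in\cD$, with stabilizer $K$; the group $K$ is compact and connected. We write our Shimura variety as $S=\Gamma\backslash\cD$ with $\Gamma\subseteq G$ a lattice, and denote the projection by $q:\cD\to S$.

A \emph{subdomain} is a connected, complete, totally geodesic complex submanifold $\cE\subseteq\cD$ of positive dimension. The transvections along $\cE$ generate a connected semisimple subgroup $H_{\cE}\subseteq G$ without compact factors, which is transitive on $\cE$. A special subvariety $Z$ of positive dimension is the image of a subdomain $\cE$. Its normalization is $\Gamma_{\cE}\backslash\cE$, which has finite volume. Let $\mu_Z$ be the resulting probability measure on $S$.

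There are only finitely many subdomains up to the action of $G$. Indeed, the groups $H_{\cE}$ fall into finitely many conjugacy classes \cite{Rich}. Suppose that $H_{\cE}=H_{\cE'}=H$, and take $x\in\cE$ and $x'\in\cE'$ with the same stabilizer in $H$. The symmetries at $x$ and $x'$ induce the same Cartan involution of $H$, so their product is a transvection that centralizes $H$. Its square root also centralizes $H$, and takes one subdomain to the other.

Let $U\subseteq S$ be a dense Zariski open set such that $\Gamma$ acts freely on $\cD^\circ:=q^{-1}(U)$. Then $\Delta:=\cD\setminus\cD^\circ$ is a $\Gamma$-invariant proper analytic subset, and there is an exact sequence
$$1\to\pi_1(\cD^\circ)\to\pi_1(U)\to\Gamma\to1.$$
By a \emph{$\Gamma$-covering} we mean a connected finite Galois covering $p:\widetilde{\cD}\to\cD^\circ$ to which every element of $\Gamma$ lifts. Any subgroup of finite index in $\pi_1(\cD^\circ)$ that is normal in $\pi_1(U)$ defines one. We say that $Z=q(\cE)$ is \emph{good} for $p$ if $p^{-1}(\cE)$ is non-empty and connected. This does not depend on the choice of $\cE$.

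The main result of this section is the following form of Theorem~\ref{B}.

\begin{theorem}\label{cover}
Let $p$ be a $\Gamma$-covering. The non-factor special subvarieties that are not good for $p$ lie in a finite union of proper special subvarieties of $S$.
\end{theorem}

We rely on three results from homogeneous dynamics.

\begin{enumerate}
\item[(R)] (Ratner \cite{Rat}; for countability see also \cite[Proposition 2.1]{DM}.) Let $H\subseteq G$ be generated by unipotent one-parameter subgroups. For each $g\in G$, the closure of $\Gamma gH$ is $\Gamma Lg$ for a closed connected subgroup $L\supseteq gHg^{-1}$. Only countably many groups $L$ occur as $g$ varies.
\item[(MS)] (Mozes--Shah \cite[Theorem 1.1]{MS}.) Let $\mu_i$ be probability measures on $\Gamma\backslash G$, each invariant and ergodic under a unipotent one-parameter subgroup. If they converge to a probability measure $\mu$, then $\mu$ is the invariant measure on a closed orbit of its stabilizer.
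\item[(U)] (Ullmo \cite{Ull}, extending \cite{CU}.) Every sequence of non-factor special subvarieties has a subsequence $Z_i$ for which there is a special subvariety $Z_\infty$ with $Z_i\subseteq Z_\infty$ and $\mu_{Z_i}\to\mu_{Z_\infty}$.
\end{enumerate}

The proof of the theorem rests on a proposition and a lemma. Fix a subdomain $\cE_0$ through $o$, put $H=H_{\cE_0}$, and let $G_H$ be the product of the simple factors of $G$ onto which $H$ projects non-trivially. The proposition is a Bertini theorem for the real translates $g\cE_0$.

\begin{proposition}\label{translates}
Assume that $\Gamma G_H$ is dense in $G$, and let $p$ be a $\Gamma$-covering. Then
$$\{g\in G:\ p^{-1}(g\cE_0)\text{ is non-empty and connected}\}$$
is open and dense in $G$.
\end{proposition}

\begin{proof}
Let $N$ be the Galois group of $p$. If $g\cE_0\not\subseteq\Delta$, then $g\cE_0\cap\cD^\circ$ is connected, and we let $m(g)$ be the degree over it of any connected component of $p^{-1}(g\cE_0)$. Otherwise we put $m(g)=0$. Since $H$ preserves $\cE_0$ and $\Gamma$ lifts to $\widetilde{\cD}$,
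$$m(\gamma gh)=m(g)\qquad(\gamma\in\Gamma,\ h\in H).$$
Let $O\subseteq G$ be the set where $m$ attains its maximum. We must show that $O$ is open and dense and that the maximum is $|N|$.

\smallskip
\emph{Step 1: $O$ is open.} The manifold
$$\widetilde G=\{(g,w)\in G\times\widetilde{\cD}:\ p(w)=go\}$$
is a principal $K$-bundle over $\widetilde{\cD}$, so it is connected. For $(g,w)\in\widetilde G$, let $N_{g,w}\subseteq N$ be the stabilizer of the component of $p^{-1}(g\cE_0)$ through $w$. Then
\begin{equation}\label{conj}
|N_{g,w}|=m(g),\qquad N_{g,\nu w}=\nu N_{g,w}\nu^{-1}\quad(\nu\in N).
\end{equation}
Each $\nu\in N_{g,w}$ comes from a loop $\ell$ in $\cE_0$, based at $o$, such that $g\ell$ avoids $\Delta$ and lifts to a path from $w$ to $\nu w$. For $(g',w')$ close to $(g,w)$, the loop $g'\ell$ still avoids $\Delta$ and lifts to a path from $w'$ to $\nu w'$. As $N$ is finite,
\begin{equation}\label{semi}
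N_{g,w}\subseteq N_{g',w'}\qquad\text{for all }(g',w')\text{ near }(g,w).
\end{equation}
Any $g\in O$ can be multiplied on the right by an element of $H$ so that $go\in\cD^\circ$. Hence $O$ is open.

\smallskip
\emph{Step 2: $G\setminus O$ lies in a countable union of submanifolds of real codimension at least two.} Let $g\notin O$. Then $\Gamma gH$ misses the non-empty open set $O$, so its closure $\Gamma Lg$, given by (R), is not $G$. By the density hypothesis, $L$ does not contain $G_H$.

Let the connected compact group $K_H=K\cap H$ act on the right on the connected manifold $L\backslash G$. This action is not trivial, for otherwise $L$ would contain all conjugates of $K_H$, and these generate $G_H$. The fixed locus is therefore a union of proper submanifolds. The group $K_H$ has no invariant vectors in their normal spaces, and it has no non-trivial real representation of dimension one, so their codimension is at least two. Finally, $Lg$ is a fixed point because $gHg^{-1}\subseteq L$. Since only countably many $L$ occur, the claim follows.

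\smallskip
\emph{Step 3: the general monodromy group is normal.} Let $\widetilde O\subseteq\widetilde G$ be the preimage of $O$. Its complement is closed and is contained in a countable union of submanifolds of codimension at least two. Such a set is nowhere dense and does not disconnect a connected manifold \cite[Chapters III and IV]{HW}. Hence $\widetilde O$ is dense and connected.

By \eqref{semi} and the maximality of $m$, the group $N_{g,w}$ is locally constant on $\widetilde O$. It thus has a constant value $N_0$ there. By \eqref{conj}, $N_0$ is normal in $N$. By \eqref{semi} and density, $N_{g,w}\subseteq N_0$ for every $(g,w)\in\widetilde G$.

\smallskip
\emph{Step 4: $N_0=N$.} Since $\cD$ is simply connected, $\pi_1(\cD^\circ)$ is normally generated by small loops around the irreducible hypersurfaces $\Delta'\subseteq\Delta$. We claim that for each $\Delta'$, some translate $g\cE_0$ meets $\Delta'$ transversally at a smooth point of $\Delta$.

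Suppose not. Then at each smooth point $x=go$ of $\Delta$ on $\Delta'$, the space $T_x\Delta'$ contains $gk\,T_o\cE_0$ for all $k\in K$. The tangent spaces of the irreducible factors of $\cD$ are pairwise non-isomorphic irreducible representations of $K$. Hence the spaces $k\,T_o\cE_0$ span $T_o(G_Ho)$, and $\Delta'$ is tangent to the orbits of $G_H$. These orbits are connected complex submanifolds and $\Delta$ is analytic, so $\Delta$ contains a whole orbit $G_Hx$. It then contains the dense set $\Gamma G_Hx$, which is absurd.

A translate as in the claim contains a small loop around $\Delta'$. The monodromy of this loop lies in some $N_{g,w}$, hence in $N_0$. As $N_0$ is normal, $N_0=N$.
\end{proof}

Next we lift equidistribution from $S$ to $\Gamma\backslash G$.

\begin{lemma}\label{lift}
Let $Z_i=q(g_i\cE_0)$ be special subvarieties with $\mu_{Z_i}\to\mu_S$. Then $\Gamma G_H$ is dense in $G$. Moreover, if $O\subseteq G$ is open and non-empty, then for every large $i$ there is a $g\in O$ with $g\cE_0\in\Gamma\cdot g_i\cE_0$.
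\end{lemma}

\begin{proof}
The stabilizer of $\cE_0$ in $G$ is $\widehat H=H\widehat K$, where $\widehat K=\widehat H\cap K$ normalizes $H$. The orbit $\Gamma\backslash\Gamma g_i\widehat H$ carries an $\widehat H$-invariant probability measure, which projects to $\mu_{Z_i}$. Let $\mu_i$ be one of its $H$-ergodic components. The average of $\mu_i$ over $\widehat K$ is $\widehat H$-invariant, so $\mu_i$ also projects to $\mu_{Z_i}$. By Moore's theorem \cite{Moore}, $\mu_i$ is ergodic under any unipotent one-parameter subgroup of $H$ that is non-trivial in each simple factor.

The map $\Gamma\backslash G\to S$ is proper, so every limit point $\mu$ of the $\mu_i$ is a probability measure that projects to $\mu_S$. By (MS), it is the invariant measure on a closed orbit $\Gamma\backslash\Gamma gL$. Then $\Gamma gLK=G$, and by Baire's theorem the orbit $L^0o$ is open in $\cD$. Since $L^0$ acts by isometries, it is transitive, and $G/L$ is compact. The group $L$ contains a lattice, so it is unimodular and $G/L$ has a finite invariant measure. By Borel's density theorem \cite{Bo60}, $L^0$ is normal in $G$. Being transitive on $\cD$, it equals $G$.

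Thus $\mu_i$ converges to the Haar measure. In particular the image of $O$ has positive $\mu_i$-measure for large $i$, which is the second assertion.

For the first, let $G'$ be the closure of the group $\Gamma G_H$. The map $\Gamma\backslash G\to G'\backslash G$ is constant on $H$-orbits, so it sends each $\mu_i$ to a point mass. It therefore sends the Haar measure to a point mass, and $G'=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Suppose that the theorem fails. As there are countably many special subvarieties, we can find a sequence of non-factor special subvarieties $Z_i$, none of them good, such that each proper special subvariety contains only finitely many terms. After passing to a subsequence, we have $Z_i=q(g_i\cE_0)$ for a fixed subdomain $\cE_0$ through $o$, and (U) gives $\mu_{Z_i}\to\mu_S$.

By Lemma~\ref{lift}, the hypothesis of Proposition~\ref{translates} holds. Applying the second part of the lemma to the open set of that proposition, we find that $Z_i$ is good for large $i$. This is a contradiction.
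\end{proof}

We now turn to a dominant morphism $f:W\to S$ with $W$ irreducible. For $U$ small enough, the smooth locus $W'$ of $f^{-1}(U)$ is smooth over $U$, is dense in every fiber over $U$, and is a topological fiber bundle over $U$ \cite[Corollaire 5.1]{Ver}. The \emph{monodromy group} $\Gamma_W$ is the image of $\pi_1(W')$ in $\Gamma$; up to conjugacy, it does not depend on $U$.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Omega$ be the finite set of connected components of a fiber of $W'\to U$. The group $\pi_1(U)$ acts transitively on $\Omega$, with stabilizer the image of $\pi_1(W')$. Let $N$ be the group of permutations of $\Omega$ induced by $\pi_1(\cD^\circ)$. Then
$$N\backslash\Omega\simeq\Gamma/\Gamma_W$$
as $\Gamma$-sets. The kernel of $\pi_1(\cD^\circ)\to N$ is normal in $\pi_1(U)$, and so defines a $\Gamma$-covering. By Theorem~\ref{cover}, it is enough to treat the subvarieties $Z=q(\cE)$ that are good for this covering.

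Put $\cE^\circ=\cE\cap\cD^\circ$ and $Z^\circ=\Gamma_{\cE}\backslash\cE^\circ$, a smooth variety birational to $Z$. The components of $f^{-1}(Z)$ that dominate $Z$ correspond to the connected components of the smooth variety $W'\times_UZ^\circ$, hence to the orbits of $\pi_1(Z^\circ)$ on $\Omega$. In the exact sequence
$$1\to\pi_1(\cE^\circ)\to\pi_1(Z^\circ)\to\Gamma_{\cE}\to1,$$
the first group maps onto $N$ because $Z$ is good. So these orbits correspond to the orbits of $\Gamma_{\cE}$ on $N\backslash\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For a symplectic subspace $P\subseteq\Q^{2n}$ of dimension $2u$, let $\cE_P\simeq\HH_u\times\HH_{n-u}$ be the subdomain of $\HH_n$ on which $P$ is the rational homology of an abelian subvariety. By Theorem~\ref{known}, $\cA^D_{u,n-u}=q(\cE_P)$ for any $P$ of type $D$. The subdomain $\cE_P$ determines the unordered pair $\{P,P^\perp\}$. Hence $\Gamma/\Gamma_{\cE_P}$ is the set of numerical classes of type $D$, with the stated identification when $u=n/2$.

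The subalgebra $\mathfrak{sp}(P)\oplus\mathfrak{sp}(P^\perp)$ of $\mathfrak{sp}_{2n}$ is maximal, since the quotient $P\otimes P^\perp$ is absolutely irreducible. So the only special subvariety that strictly contains $\cA^D_{u,n-u}$ is $\cA_n$. As $\HH_n$ is not a product, $\cA^D_{u,n-u}$ is non-factor. It can lie in the finite union of Theorem~\ref{B} only by being one of its members. Finally, different pairs $(u,D)$ give different loci, because a very general point of $\cA^D_{u,n-u}$ has exactly two non-trivial abelian subvarieties.
\end{proof}

\begin{example}
Any finite collection of proper special subvarieties can be exceptional. Choose a rational function $\phi$ on $S$ that is generically equal to $1$ on each of them, and has a simple zero along some divisor over which $q$ is generically unramified. The double covering $y^2=\phi$ has $\Gamma_W=\Gamma$, but splits over all the chosen subvarieties.
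\end{example}

\begin{corollary}
Let $2\le n\le5$, and let $\mathcal{R}_{n+1}$ be the moduli space of connected \'etale double coverings of curves of genus $n+1$. For all but finitely many $(u,D)$, the coverings whose Prym variety lies in $\cA^D_{u,n-u}$ form a locus with exactly one component dominating $\cA^D_{u,n-u}$. For $n=5$, this component has degree $27$ and Galois group $W(E_6)$ over $\cA^D_{u,n-u}$.
\end{corollary}

\begin{proof}
The Prym map is dominant for $n\le5$ \cite{Beau}. A double covering is trivial over a subsurface of genus $n$ with one boundary component, and the homology of this subsurface is identified with the lattice of the Prym variety. Its mapping class group surjects onto $\Sp(2n,\Z)$. So $\Gamma_W=\Gamma$, and Theorem~\ref{A} gives the first assertion.

For $n=5$, the Prym map has degree $27$ and Galois group $W(E_6)$ \cite{Don}. The normal subgroup $N$ in the proof of Theorem~\ref{B} is transitive on the $27$ sheets, so it has index at most two. The quotient $W(E_6)/N$ is also a quotient of the perfect group $\Sp(10,\Z)$. Hence $N=W(E_6)$, and the monodromy over a good subvariety contains $N$.
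\end{proof}

\begin{corollary}
Let $f:W\to\cA_n$ be dominant and generically finite, with $W$ irreducible. If $f$ has a rational section over infinitely many of the loci $\cA^D_{u,n-u}$, then $W$ is birational over $\cA_n$ to the Siegel modular variety $\Gamma_W\backslash\HH_n$.
\end{corollary}

\begin{proof}
One of these loci is good, so $N$ fixes a point of $\Omega$. As $N$ is normal in a transitive permutation group, it is trivial. Thus $\Omega=\Gamma/\Gamma_W$.
\end{proof}

Theorem~\ref{cover} also controls infinite monodromy groups.

\begin{corollary}
Let $\rho:\pi_1(U)\to\mathrm{GL}(r,\Z_\ell)$ be a representation, and let $N$ be the closure of $\rho(\pi_1(\cD^\circ))$. For every non-factor special subvariety $q(\cE)$ outside a finite union of proper special subvarieties, the image of $\pi_1(\cE\cap\cD^\circ)$ is dense in $N$.
\end{corollary}

\begin{proof}
The Frattini subgroup $\Phi$ of the compact $\ell$-adic Lie group $N$ is open \cite[\S10.6]{Serre} and characteristic. So $\pi_1(\cD^\circ)\to N/\Phi$ defines a $\Gamma$-covering, to which we apply Theorem~\ref{cover}. A closed subgroup of $N$ that surjects onto $N/\Phi$ is all of $N$.
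\end{proof}

\section{Subvarieties of small codimension}

In this section $\Gamma\subseteq\Sp(2n,\Z)$ is torsion free of finite index, so that $S=\Gamma\backslash\HH_n$ is smooth and carries a universal family. Fix $u\le v=n-u$. For a symplectic subspace $P\subseteq\Q^{2n}$ of dimension $2u$, with stabilizer $\Gamma_P$, put $Z_P=\Gamma_P\backslash\cE_P$. The map $Z_P\to S$ is finite and unramified, and $P$ and $P^\perp$ define local systems on $Z_P$. Some finite \'etale covering of $Z_P$ is a product $Z'\times Z''$ of Siegel modular varieties of genera $u$ and $v$.

\begin{theorem}\label{sub}
Let $V\subseteq S$ be a non-empty closed algebraic subset of pure codimension $c\ge1$ that is analytically irreducible at every point. Assume that $u\ge4c+2$. Then for all $P$ outside finitely many $\Gamma$-orbits, the preimage $V_P$ of $V$ in $Z_P$ is non-empty and irreducible of codimension $c$.
\end{theorem}

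Theorem~\ref{C} follows by applying this to the preimage of $V$ in $S$ and taking the image of $V_P$ in $\cA_n$. We need three lemmas. The first forces any two components of $V_P$ to meet, and the others show that they would meet at a point where $Z_P$ is transversal to $V$.

\begin{lemma}\label{meet}
Under the hypotheses of the theorem, $V_P\neq\varnothing$, and any two closed subvarieties of $Z_P$ of codimension at most $c$ meet.
\end{lemma}

\begin{proof}
Borel's stability theorem \cite{Bo74}, with the range given in \cite{Tsh}, says the following. In degrees at most $g-2$, the rational cohomology of any Siegel modular variety of genus $g$ agrees with the polynomial ring on the odd Chern characters $\ch_1,\ch_3,\ldots$ of the Hodge bundle. Thus, in degrees at most $4c$, the cohomology of $Z'\times Z''$ agrees with the integral domain $\Q[\ch_1',\ch_3',\ldots,\ch_1'',\ch_3'',\ldots]$.

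A closed subvariety $Y\subseteq Z'\times Z''$ of codimension $k\le c$ has non-zero class. Indeed, the boundary of the Baily--Borel compactification has codimension $u>k$. A general linear section of dimension $k$ therefore misses the boundary, and it meets $Y$ in $\deg\overline Y>0$ points. It follows that the product of two such classes is non-zero, so the two subvarieties meet. Taking preimages gives the same statement in $Z_P$.

In the same way, $[V]\in H^{2c}(S,\Q)$ is a non-zero polynomial in the $\ch_i$. Its pullback to $Z'\times Z''$ is obtained by substituting $\ch_i'+\ch_i''$ for $\ch_i$, and so is non-zero. Hence $V_P\ne\varnothing$.
\end{proof}

\begin{lemma}\label{mono}
Let $C\subseteq Z_P$ be a smooth, irreducible, locally closed subvariety of codimension at most $u-2$. Then the local system $\mathrm{Hom}(P,P^\perp)_{\C}$ is irreducible on $C$.
\end{lemma}

\begin{proof}
We may replace $C$ by a component of its preimage in $Z'\times Z''$. Let $C'$ be a component of a general non-empty fiber of $C\to Z''$. It is smooth of codimension at most $u-2$ in $Z'$, and $P^\perp$ is constant on it. We claim that $P_{\C}$ is irreducible on $C'$.

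By \cite[\S\S4.1--4.2]{Del}, this local system is semisimple and the Hodge components of a flat endomorphism are flat. So it suffices to show that a flat endomorphism $\phi$ of pure type is scalar. Write $P_{\C}=F\oplus\overline F$ for the Hodge decomposition at a point of $C'$. The tangent space $T$ of $C'$ is a subspace of codimension at most $u-2$ in the space of symmetric maps $s:F\to\overline F\simeq F^\vee$, and $\phi$ commutes with every $s\in T$. For $e\neq0$, the condition $se=0$ has codimension $u$. Hence the elements of $T$ have no common kernel, and by symmetry their images span $\overline F$.

If $\phi$ maps $\overline F$ to $F$ and kills $F$, then $s\phi=0$ for all $s\in T$, so $\phi=0$. The opposite type follows by complex conjugation.

It remains to consider $\phi=(\alpha,\beta)\in\mathrm{End}(F)\oplus\mathrm{End}(\overline F)$, with $\beta s=s\alpha$ for $s\in T$. If $\alpha$ is not scalar, choose $e$ such that $e$ and $\alpha e$ are independent. As $s$ runs over the symmetric maps with $se=0$, the vector $s\alpha e$ runs over a hyperplane. So the linear map $s\mapsto\beta se-s\alpha e$ has rank at least $u-1$ and cannot vanish on $T$. Therefore $\alpha$ is a scalar $\lambda$. Then $(\beta-\lambda)s=0$ for $s\in T$, and $\beta=\lambda$. This proves the claim.

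By Burnside's theorem, the algebra generated by the monodromy of $C$ on $P^\vee_{\C}\otimes P^\perp_{\C}$ contains $\mathrm{End}(P^\vee_{\C})\otimes1$. Since $v\ge u$, the same argument shows that it contains $1\otimes\mathrm{End}(P^\perp_{\C})$.
\end{proof}

\begin{lemma}\label{trans}
Let $M\subseteq S$ be a smooth locally closed subvariety. For all $P$ outside finitely many $\Gamma$-orbits, the set of points at which $Z_P\to S$ is not transversal to $M$ has codimension at least $u-1$ in $Z_P$.
\end{lemma}

\begin{proof}
Let $\mathcal{H}$ be the first de Rham homology bundle of the universal family, with its Hodge subbundle $\mathcal{F}$ and its algebraic Gauss--Manin connection. Let $B$ be the smooth variety of pairs $(x,\Pi)$, where $x\in M$ and $\Pi\subseteq\mathcal{H}_x$ is a symplectic subspace of dimension $2u$ with $\dim(\Pi\cap\mathcal{F}_x)=u$.

Parallel transport gives, locally on $B$ and up to the action of $\Gamma$, a holomorphic map $\delta$ to the Grassmannian of $\C^{2n}$. Its differential is a globally defined algebraic map of vector bundles
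$$d\delta:TB\to\mathrm{Hom}(\Pi,\Pi^\perp).$$
When $M=S$, the map $\delta$ is a submersion by homogeneity under $\Sp(2n,\C)$, and its fiber over $P_{\C}$ projects isomorphically to an open part of $\cE_P$. Hence, for any $M$, the differential $d\delta$ is surjective at $(x,P_{\C})$ if and only if $\cE_P$ is transversal to $M$ at $x$.

The locus where $d\delta$ is not surjective is algebraic. Partition it into finitely many smooth connected locally closed subvarieties $B_1,\ldots,B_k$ such that $\delta|_{B_j}$ has constant rank $r_j$. Note that $r_j<4uv$, and that the partition does not depend on $P$.

Suppose that the non-transversal locus in $Z_P$ contains an irreducible locally closed subvariety $C$ of codimension at most $u-2$. The homology of the universal abelian subvariety defines an algebraic map $C\to B$. After shrinking $C$, we may assume that it is smooth and maps into a single $B_j$.

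The map $\delta$ is locally constant along $C$. By the constant rank theorem, the subspace $d\delta(TB_j)$ is locally constant along the fibers of $\delta|_{B_j}$. It therefore defines a local subsystem of $\mathrm{Hom}(P,P^\perp)_{\C}$ on $C$, of rank $r_j<4uv$. Lemma~\ref{mono} gives $r_j=0$. This means that $\Pi$ is parallel along the connected variety $B_j$, so the index $j$ determines the $\Gamma$-orbit of $P$. Thus there are at most $k$ exceptional orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
Choose an algebraic Whitney stratification of $V$ \cite{Ver}, and let $V^0$ be the union of its open strata. Apply Lemma~\ref{trans} to each stratum and discard the exceptional orbits. Then $Z_P\to S$ is transversal to all strata outside a closed set $\Sigma\subseteq Z_P$ of codimension at least $u-1>2c$.

By Lemma~\ref{meet}, $V_P$ is non-empty. Since $S$ is smooth, each component of $V_P$ has codimension at most $c$. It is therefore not contained in $\Sigma$, and by transversality its codimension is exactly $c$. For the same reason, the preimage $V_P^0$ of $V^0$ is dense in $V_P$.

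Suppose that $V_P$ has two distinct components. They meet by Lemma~\ref{meet}, and their intersection has codimension at most $2c$. So it contains a point $z\notin\Sigma$. Let $x\in V$ be its image.

Near $x$, the branch of $Z_P$ through $z$ is the zero fiber of a submersion $t:(S,x)\to(\C^{uv},0)$. By transversality and Whitney's condition, $t$ is a submersion on every stratum near $x$. The local form of Thom's isotopy lemma \cite{Mat} gives a homeomorphism of germs of pairs
$$(V,V^0)_x\simeq(V_P,V_P^0)_z\times(\C^{uv},0).$$
Now $V_P$ has at least two analytic branches at $z$, and $V^0_P$ is smooth and dense there. So, near $z$, the set $V_P^0$ is the disjoint union of two open sets that both accumulate at $z$. The same is then true of $V^0$ at $x$. This contradicts the analytic irreducibility of $V$ at $x$.
\end{proof}

\begin{rem}
Local irreducibility enters only in the last sentence of the proof. It is natural to ask whether Theorems~\ref{A} and~\ref{C} have a common generalization to all families with Zariski dense monodromy and more than $u(n-u)$ moduli. We do not know the answer.
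\end{rem}

\end{document}
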